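\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue,
  urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\la}{\lambda}

\begin{document}

\title{A short proof of positivity in minuscule quantum $K$-theory}
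\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14N35; Secondary 19E08, 14N15, 14M15, 14F17}

\keywords{Quantum $K$-theory, minuscule flag varieties, Schubert structure
constants, cotangent line, positivity}

\begin{abstract}
  We give a short proof of the theorem of Buch, Chaput, Mihalcea, and Perrin
  that the structure constants in the quantum $K$-theory of a minuscule flag
  variety or a quadric have alternating signs. In the minuscule case each
  constant is the Euler characteristic of one tautological line bundle on a
  Gromov-Witten variety. Explicit sections show that the inverse bundle is
  semiample and big, so the sign follows from the Grauert-Riemenschneider form
  of Kodaira vanishing. This argument needs no quantum-to-classical
  construction, Bott-Samelson resolutions, or log pairs. Odd quadrics are
  handled by a brief computation.
\end{abstract}

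\maketitle

\section{Introduction}

\subsection{Alternating signs in quantum $K$-theory}

Let $X = G/P_X$ be a complex flag variety, and let $\QK(X)$ be its small quantum
$K$-theory ring \cite{Giv00, Lee04}. This ring has a basis of Schubert classes
$\cO^w = [\cO_{X^w}]$, where $X^w$ is a Schubert variety of codimension
$\ell(w)$. We write products in this basis as
\[
  \cO^u \star \cO^v \,=\, \sum_{d \geq 0} (\cO^u \star \cO^v)_d\, q^d
  \,=\, \sum_{w,\, d \geq 0} N^{w,d}_{u,v}\, q^d\, \cO^w \,,
\]
with $d$ running through the effective classes in $H_2(X,\Z)$. Given $u,v,w,d$,
set
\[
  r \,=\, \ell(w) + \int_d c_1(T_X) - \ell(u) - \ell(v) \,.
\]
This integer has the parity of $\ell(uvw) + \int_d c_1(T_X)$. When $r=0$, the
constant $N^{w,d}_{u,v}$ counts rational curves. In general it was conjectured
to have the sign $(-1)^r$ \cite{LM06, BM11, BCMP18}. Our purpose is to give a
short proof of the main theorem of \cite{BCMP22}.

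\begin{thm}[Buch, Chaput, Mihalcea, Perrin]\label{thm:main}
  If $X$ is a minuscule flag variety or a quadric hypersurface, then $(-1)^r
  N^{w,d}_{u,v} \geq 0$ for all $u$, $v$, $w$, and $d$.
\end{thm}

The case $d=0$ is due to Buch \cite{Buc02} for Grassmannians and to Brion
\cite{Bri02} for all flag varieties. The conjecture has recently been settled
in full, including its equivariant form, by Yang \cite{Yan26} for $G/B$ and by
Buch, Chaput, Mihalcea, and Perrin \cite{BCMP26} for every $G/P$. We prove no
new cases here.

\subsection{Strategy of proof}

Fix a projective embedding $X \subset \bP(E)$ and set $J = [\cO_X(-1)]$. Let
$\cM_d = \Mb_{0,3}(X,d)$ be the stack of stable maps, let $L$ be the cotangent
line bundle at the third marked point, and define
\[
  \cA \,=\, L \otimes \ev_3^*\cO_X(1) \,.
\]
Let $X_w$ be the Schubert variety of dimension $\ell(w)$ opposite to $X^w$, with
class $\cO_w$. Let $\Omega \subset X^3$ be a general $G^3$-translate of $X^u
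\times X^v \times X_w$, and let $\cV = \ev^{-1}(\Omega) \subset \cM_d$ be the
corresponding Gromov-Witten variety, regarded as a stack.

\begin{thm}\label{thm:twisted}
  For any flag variety $X \subset \bP(E)$ we have
  \[
    \chi_X\big( (\cO^u \star \cO^v)_d \cdot \cO_w \cdot J \big)
    \,=\, \chi(\cV, \cA^{-1}) \,=\, (-1)^r \dim H^r(\cV, \cA^{-1}) \,.
  \]
\end{thm}

The first equality is a reformulation of the definition of the quantum product.
For the second, write a map $\bP^1 \to X$ as a polynomial with coefficients in
$E$, with the third marked point at infinity. These coefficients give sections
of powers of $\cA$. Stability ensures that the sections have no common zero, and
they determine the map. Thus $\cA$ is semiample and big, and Kodaira vanishing
applies. When $X$ is minuscule, $\cO_w \cdot J$ is the class dual to $\cO^w$, so
the left side in Theorem~\ref{thm:twisted} is $N^{w,d}_{u,v}$.

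\subsection{Comparison with earlier proofs}

The proof in \cite{BCMP22} expresses $(\cO^u \star \cO^v)_d$ as a difference of
two classes. It compares them through a detailed study of the fibers in the
quantum-to-classical construction. We use none of this.

The closest work is \cite{BCMP26, Yan26}. Like those papers, we start from the
boundary formula of \cite{Giv00} and \cite[Remark~5.3]{BM11} and finish with a
vanishing theorem, in the spirit of \cite{Bri02} and \cite[Remark~6.7]{LM14}.
There the structure constant is the Euler characteristic of the ideal of a
reducible divisor. This divisor is shown to be the \emph{support} of a nef and
big divisor, constructed from Givental's morphism to the space of quasimaps
\cite{Giv96}. To pass from one divisor to the other, one must control the
singularities of a pair. This is done by taking Bott-Samelson resolutions of the
three Schubert varieties, proving transversality for the boundary strata, and
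applying Kawamata-Viehweg vanishing for klt pairs \cite[\S\S 3--7]{BCMP26} or a
vanishing theorem on root stacks \cite[\S 4]{Yan26}.

Our observation is that for minuscule $X$ the sheaf in question is \emph{itself}
the inverse of a semiample and big line bundle. The auxiliary divisor, the
Bott-Samelson resolutions, and the pairs are then unnecessary. What remains is
the vanishing theorem that Brion uses for subvarieties of projective space
\cite[Introduction]{Bri02}, applied on a finite cover of $\cV$.

That $\cA$ is semiample and big is noted in \cite[Remarks 3.3 and 3.4]{BCMP26},
where it is deduced from \cite{CHS09} and Givental's morphism and offered as
another choice of auxiliary divisor. We prove it directly. The ingredients of
our proof are familiar: Kapranov's description of the cotangent line
\cite{Kap93}, marking a general hyperplane section \cite{FP97, CHS09}, and the
polynomial attached to a stable map \cite{Giv96, MM07}.

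\subsection{Organization}

Section~\ref{sec:product} expresses the quantum product in terms of $L$, and
Section~\ref{sec:sections} constructs the sections of powers of $\cA$.
Section~\ref{sec:minuscule} proves Theorem~\ref{thm:twisted} and the minuscule
case of Theorem~\ref{thm:main}. Odd quadrics are treated in
Section~\ref{sec:quadrics}.

\section{The quantum product and the cotangent line}\label{sec:product}

\subsection{Flag varieties}

We work over $\C$. Let $G$ be semisimple, let $B \subset P_X$ and $B^-$ be
opposite Borel subgroups, and let $W^X$ be the set of minimal representatives
for the cosets of the Weyl group of $P_X$. For $w \in W^X$ set $X_w =
\overline{Bw.P_X}$ and $X^w = \overline{B^-w.P_X}$. These varieties have
rational singularities \cite{Ram85}, so they are normal and Cohen-Macaulay. Let
$\cI_w \in K(X)$ be the class of the ideal sheaf in $\cO_{X_w}$ of the reduced
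boundary $\partial X_w = X_w \smallsetminus Bw.P_X$. By \cite{Bri02} we have
\begin{equation}\label{eqn:dual}
  \chi_X(\cO^u \cdot \cI_w) \,=\, \delta_{u,w} \,.
\end{equation}
We write $|d|$ for the degree of a class $d \in H_2(X,\Z)$ in the space $\bP(E)$
of lines in $E$.

\subsection{The quantum $K$-theory ring}

The points of $\cM_d$ are stable maps $f : (C,p_1,p_2,p_3) \to X$ of genus zero
and degree $d$. We use the following standard facts \cite{BM96, FP97}. The stack
$\cM_d$ is a smooth proper Deligne-Mumford stack of pure dimension $\dim X +
\int_d c_1(T_X)$, with projective coarse moduli space. At any point, the
smoothing parameters of the nodes of $C$ are part of a system of \'etale local
coordinates. In particular, the open substack $U \subset \cM_d$ of maps with
irreducible domain is dense. Gromov-Witten invariants may be computed on the
stack or on its coarse space, since pushforward to the coarse space is exact and
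preserves the structure sheaf.

For $e > 0$ define $\Psi_e = (\ev_2)_* \ev_1^* : K(X) \to K(X)$ using the
evaluation maps of $\Mb_{0,2}(X,e)$. These maps are flat because $X$ is
homogeneous. The usual recursive definition of the constants $N^{w,d}_{u,v}$
(see \cite[\S 2.4]{BCMP18}) says that the classes $(\cO^u \star \cO^v)_d$ are
the unique solution of the equations
\begin{equation}\label{eqn:recursion}
  (\ev_3)_*(\ev_1^*\cO^u \cdot \ev_2^*\cO^v) \,=\,
  (\cO^u \star \cO^v)_d +
  \sum_{0 < e \leq d} \Psi_e\big( (\cO^u \star \cO^v)_{d-e} \big) \,,
\end{equation}
where the left side is computed on $\cM_d$.

\subsection{The cotangent line}\label{sec:cotangent}

The two results of this subsection are known (see \cite[Prop.~2.2 and
Remark~3.4]{BCMP26}); we include their proofs.

Call a node of $C$ \emph{separating} if it has $p_3$ on one side and both $p_1$
and $p_2$ on the other. The separating nodes are linearly ordered by their
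distance from $p_3$. By stability, the degree of the side containing $p_3$ is
non-zero and increases strictly with this distance. A separating node is
therefore determined by this degree $e$. It follows that for $0 < e \leq d$,
gluing identifies
\[
  D_e \,=\, \cM_{d-e} \times_X \Mb_{0,2}(X,e)
\]
with a smooth divisor in $\cM_d$, locally defined by the smoothing parameter of
that node. Two such divisors meet only if their degrees are comparable. Set $D =
\sum_e D_e$.

Since $\cO_C(-p_1)$ has no cohomology, taking the polar part at $p_3$ gives an
isomorphism $H^0(C,\cO_C(p_3-p_1)) \cong T_{p_3}C$, also in families. A non-zero
tangent vector $\zeta \in T_{p_3}C$ thus determines a function
\[
  z : C \to \bP^1
\]
that vanishes at $p_1$ and has a simple pole at $p_3$ and no other pole. It maps
the component $C_3$ containing $p_3$ isomorphically to $\bP^1$, and it is
constant on each tree attached to $C_3$. The value $\tau = z(p_2)$ depends
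linearly on $\zeta$, so it is a section of $L$.

\begin{lemma}\label{lemma:tau}
  The zero divisor of $\tau$ is $D$. In particular, $L \cong \cO(D)$.
\end{lemma}
\begin{proof}
  We have $\tau = 0$ if and only if $p_1$ and $p_2$ lie on the same tree
  attached to $C_3$, that is, $C$ has a separating node. \'Etale locally near a
  general point of $D_e$, the universal curve is $\{zz' = s\} \subset \bP^1
  \times \bP^1$, where $s$ is a local equation of $D_e$, and the marked points
  are $p_1 = (0,\infty)$, $p_2 = (s,1)$, and $p_3 = (\infty,0)$. Here $\tau =
  s$, so $\tau$ vanishes to order one.
\end{proof}

\begin{prop}\label{prop:product}
  We have $(\cO^u \star \cO^v)_d = (\ev_3)_*\big([L^{-1}] \cdot \ev_1^*\cO^u
  \cdot \ev_2^*\cO^v\big)$.
\end{prop}
\begin{proof}
  Let $\cF_d$ denote the right side, and set $D_{>j} = \sum_{|e|>j} D_e$. The
  ideals $\cO(-D_{>j})$ for $0 \leq j \leq |d|$ increase from $\cO(-D)$ to
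  $\cO$. The divisors $D_e$ with $|e|=j$ are disjoint, so the $j$-th quotient is
  the direct sum of the sheaves $\cO_{D_e}(-D_{>j})$ with $|e|=j$. The
  restriction of $D_{>j}$ to such a divisor $D_e$ is the pullback of the divisor
  $D$ of $\cM_{d-e}$, since both are defined by the smoothing parameters of the
  same nodes. Lemma~\ref{lemma:tau} now gives
  \[
    1 \,=\, [L^{-1}] + \sum_{0 < e \leq d} (\iota_e)_* \pr_1^* [L^{-1}]
  \]
  in $K(\cM_d)$, where $\iota_e$ is the inclusion of $D_e$ and $\pr_1 : D_e \to
  \cM_{d-e}$ is the projection. Multiply by $\ev_1^*\cO^u \cdot \ev_2^*\cO^v$
  and apply $(\ev_3)_*$. By flat base change, the term indexed by $e$ becomes
  $\Psi_e(\cF_{d-e})$. The classes $\cF_d$ therefore solve
  \eqref{eqn:recursion}.
\end{proof}

\section{Sections of the twisted cotangent line}\label{sec:sections}

\begin{prop}\label{prop:sections}
  Set $m = |d|$. The line bundle $\cA^{m!}$ is generated by global sections, and
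  the morphism that it defines is injective on the points of $U$.
\end{prop}
\begin{proof}
  Given a stable map $f$, choose a non-zero vector $\zeta \in T_{p_3}C$ and a
  non-zero vector $a_0$ in the line $f(p_3) \subset E$. A section of $\cA^k$ is
  the same as a regular function of $(f,\zeta,a_0)$ that is homogeneous of
  degree $k$ in each of $\zeta$ and $a_0$.

  If $f \in U$, then the function $z$ of Section~\ref{sec:cotangent} identifies
  $(C,p_1,p_2,p_3)$ with $(\bP^1,0,\tau,\infty)$, and $f$ is given by a unique
  polynomial
  \[
    F(t) \,=\, a_0 t^m + a_1 t^{m-1} + \dots + a_m \ \in E[t]
  \]
  with the chosen leading coefficient. The coefficient $a_k$ is homogeneous of
  degree $k$ in $\zeta$ and of degree one in $a_0$.

  We claim that the coefficients $a_k$ extend regularly to all of $\cM_d$. Let
  $f$ be any stable map and let $\la \in E^*$ be a general linear form. Then
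  $\la \circ f$ has exactly $m$ zeros $x_1,\dots,x_m$. They are simple, and none
  of them is a node or a marked point. They extend to sections of the universal
  curve over an \'etale neighborhood of $f$. At the points of this neighborhood
  that lie over $U$, comparing roots and leading coefficients gives
  \begin{equation}\label{eqn:roots}
    \la(F(t)) \,=\, \la(a_0) \prod_{i=1}^m \big(t - z(x_i)\big) \,.
  \end{equation}
  The right side is regular on the whole neighborhood. Since $U$ is dense and
  general linear forms span $E^*$, the claim follows, and \eqref{eqn:roots}
  holds at $f$ as well. For every $\la \in E^*$ and $1 \leq k \leq m$ we obtain
  global sections
  \[
    \sigma_\la = \tau\, \la(a_0) \in H^0(\cM_d,\cA)
    \quad \text{and} \quad
    \sigma_{\la,k} = \la(a_k)\, \la(a_0)^{k-1} \in H^0(\cM_d,\cA^k) \,.
  \]

  With $f$ and the general form $\la$ as above, we next show that $z$ is
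  non-zero at one of the points $p_2, x_1, \dots, x_m$. The zero of $z$ on $C_3$
  is either $p_1$ or a node. If $f$ is not constant on $C_3$, then $C_3$
  contains some $x_i$, and $z(x_i) \neq 0$. If $f$ is constant on $C_3$, then by
  stability $C_3$ has a marked point or node where $z \neq 0, \infty$. This
  point is either $p_2$ or the root of an attached tree, and by stability such a
  tree contains $p_2$ or some $x_i$. Since $\la(a_0) \neq 0$, we deduce from
  \eqref{eqn:roots} that one of the sections $\sigma_\la, \sigma_{\la,1}, \dots,
  \sigma_{\la,m}$ is non-zero at $f$. Hence $\cA^{m!}$ is globally generated.

  Finally, let $f \in U$ and scale $\zeta$ so that $\tau = 1$. For $\la, \mu \in
  E^*$ with $\la(a_0) \neq 0$ we have
  \[
    \frac{\sigma_\mu}{\sigma_\la} = \frac{\mu(a_0)}{\la(a_0)}
    \qquad \text{and} \qquad
    \frac{\sigma_{\la,k}}{\sigma_\la^k} = \frac{\la(a_k)}{\la(a_0)} \,.
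  \]
  Each of these numbers is a ratio of sections of $\cA^{m!}$ with denominator
  $\sigma_\la^{m!}$. Together they determine $F$ up to a scalar, so they
  determine the stable map $f$.
\end{proof}

\section{Minuscule flag varieties}\label{sec:minuscule}

\subsection{Vanishing and transversality}

We need three general results. The first is the Grauert-Riemenschneider form of
Kodaira vanishing. For non-singular varieties see \cite{GR70} or
\cite[Thm.~4.3.1]{Laz04}; the stated version follows by pulling back to a
desingularization.

\begin{thm}\label{thm:kodaira}
  Let $V$ be an irreducible projective variety with rational singularities, and
  let $A$ be a line bundle on $V$. Assume that a positive power of $A$ is
  globally generated and defines a morphism that is generically finite onto its
  image. Then $H^i(V,A^{-1}) = 0$ for $i \neq \dim V$.
\end{thm}

The second is Kleiman's transversality theorem \cite{Kle74}, with two standard
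complements. The assertion about singularities is \cite[Thm.~2.5]{BCMP13}. The
assertion about $\Tor$ is \cite[Lemma~1]{Bri02}, applied to $M \times \Omega$
and the graph of $\phi$.

\begin{thm}\label{thm:kleiman}
  Let $\phi : M \to Y$ be a morphism from a non-singular variety of pure
  dimension to a flag variety, and let $M^\circ \subset M$ be a dense open
  subset. Let $\Omega \subset Y$ be a general translate of a Schubert variety of
  codimension $c$. Then the scheme $V = \phi^{-1}(\Omega)$ is empty or of pure
  codimension $c$, it has rational singularities, $V \cap M^\circ$ is dense in
  $V$, and $\Tor_i^Y(\cO_M,\cO_\Omega) = 0$ for $i > 0$.
\end{thm}

The third allows us to replace the stack $\cM_d$ with a variety. It is due to
Kresch and Vistoli \cite[Thm.~2.1]{KV04}. Stacks of stable maps to projective
varieties are quotient stacks, as recalled in \cite[\S1]{KV04}, so it applies to
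$\cM_d$.

\begin{thm}\label{thm:cover}
  Let $\cM$ be a smooth proper Deligne-Mumford quotient stack with projective
  coarse moduli space. Then there is a finite flat surjective morphism $\rho : M
  \to \cM$, where $M$ is a non-singular projective scheme.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
  Choose $\rho : M \to \cM_d$ as in Theorem~\ref{thm:cover}. We apply
  Theorem~\ref{thm:kleiman} to $\ev \circ \rho : M \to X^3$ and $M^\circ =
  \rho^{-1}(U)$. The scheme $V = \rho^{-1}(\cV)$ is then a disjoint, possibly
  empty, union of irreducible varieties of dimension $r$. Each of them has
  rational singularities and meets $M^\circ$. Since $\rho$ is faithfully flat,
  the vanishing of $\Tor$ descends to $\cM_d$, so $\ev^*[\cO_\Omega] =
  [\cO_\cV]$. Proposition~\ref{prop:product} and the projection formula give
  \[
    \chi_X\big( (\cO^u \star \cO^v)_d \cdot \cO_w \cdot J \big)
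    \,=\, \chi_{\cM_d}\big( [\cA^{-1}] \cdot \ev^*[\cO_\Omega] \big)
    \,=\, \chi(\cV,\cA^{-1}) \,.
  \]
  By Proposition~\ref{prop:sections}, a power of $\rho^*\cA$ is globally
  generated and defines a morphism whose restriction to $M^\circ$ has finite
  fibers. Theorem~\ref{thm:kodaira} therefore shows that $H^i(V,\rho^*\cA^{-1})
  = 0$ for $i \neq r$. The trace of the finite flat cover $V \to \cV$ makes
  $\cO_\cV$ a direct summand of $\rho_*\cO_V$. Hence $H^i(\cV,\cA^{-1})$ is a
  direct summand of $H^i(V,\rho^*\cA^{-1})$, and it too vanishes for $i \neq r$.
\end{proof}

\subsection{Proof of the minuscule case}

Assume that $\cO_X(1)$ is an ample (hence very ample) line bundle whose weight
$\omega$ satisfies $(\omega,\alpha^\vee) \leq 1$ for all roots $\alpha$. This
holds for the ample generator of the Picard group of any minuscule flag variety:
Grassmannians of type A, maximal orthogonal Grassmannians, even quadrics of
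dimension at least four, $E_6/P_6$, and $E_7/P_7$. It also holds for $Q^1 \cong
\bP^1$ with $\cO(1)$, and for $Q^2 \cong \bP^1 \times \bP^1$ with $\cO(1,1)$.
The following fact is well known (see \cite[\S8]{Buc02} for Grassmannians).

\begin{lemma}\label{lemma:dual}
  We have $\cI_w = \cO_w \cdot J$ for all $w \in W^X$.
\end{lemma}
\begin{proof}
  Consider the extremal weight section of $\cO_X(1)$ that is non-zero at
  $w.P_X$. By Chevalley's formula \cite{Che94}, its divisor on $X_w$ is $\sum
  (\omega,\alpha^\vee)\, X_{ws_\alpha}$. Here the sum is over the components
  $X_{ws_\alpha}$ of $\partial X_w$, and all coefficients are positive. By our
  assumption they are equal to one. Since $X_w$ is normal, the ideal sheaf of
  $\partial X_w$ is isomorphic to $\cO_{X_w}(-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for minuscule varieties, $Q^1$,
  and $Q^2$]
  Equation \eqref{eqn:dual}, Lemma~\ref{lemma:dual}, and
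  Theorem~\ref{thm:twisted} give
  \[
    N^{w,d}_{u,v} \,=\, \chi_X\big( (\cO^u \star \cO^v)_d \cdot \cI_w \big)
    \,=\, (-1)^r \dim H^r(\cV,\cA^{-1}) \,. \qedhere
  \]
\end{proof}

\begin{example}
  Let $X = \Gr(2,4) = Q^4$ and $d=1$. Let $X^u$ be a hyperplane section, and let
  $X^v$ and $X_w$ be lines, all moved to general position. Then $r=1$. The span
  of the two lines meets $X$ in a smooth quadric surface, and $\cV \cong \bP^1$
  is the ruling by lines that meet both of them. The map $\ev_3$ is an
  isomorphism from $\cV$ to $X_w$. The divisor $D$ meets $\cV$ once, at the line
  through the point $X^u \cap X^v$. Thus $\cA$ has degree two on $\cV$, and
  $N^{w,1}_{u,v} = \chi(\bP^1,\cO(-2)) = -1$. This is the last coefficient in
  $\cO^{(1)} \star \cO^{(2,1)} = \cO^{(2,2)} + q - q\,\cO^{(1)}$.
\end{example}

\section{Odd quadrics}\label{sec:quadrics}

It remains to consider $X = Q^{2n-1}$ with $n \geq 2$. Here
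Lemma~\ref{lemma:dual} fails for the Schubert variety of dimension $n$, but the
products are easy to compute. The cancellation of $2-h$ below follows the
treatment of quadrics in \cite[\S8.2]{BCMP22}.

There is one Schubert class $\cO^k$ in each codimension $0 \leq k \leq 2n-1$,
and $q$ has degree $2n-1$. Set $h = \cO^1 = 1-J$, $x = \cO^n$, and $P =
\cO^{2n-1}$. The Chevalley formula \cite[Thm.~3.9]{BCMP18} can be written as
\[
  J \star \cF \,=\, J \cdot \cF - q\, \Psi_1(J \cdot \cF)
  \quad \text{for } \cF \in K(X) \,.
\]
In $K(X)$ we have $h \cdot \cO^{n-1} = 2\cO^n - \cO^{n+1}$, and $h \cdot \cO^k =
\cO^{k+1}$ for $k \neq n-1$, with $\cO^{2n} = 0$. The operator $\Psi_1$ sends
the class of a Schubert variety to the class of the union of the lines that meet
it \cite[\S3.3]{BCMP18}. Thus $\Psi_1(P) = h$, and $\Psi_1(\cO^k) = 1$ for $k <
2n-1$. Writing quantum products by juxtaposition from now on, we obtain
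\begin{equation}\label{eqn:chevalley}
  h\,\cO^k \,=\, \begin{cases}
    2x - hx & \text{if $k = n-1$,} \\
    P + q - qh & \text{if $k = 2n-2$,} \\
    qh & \text{if $k = 2n-1$,} \\
    \cO^{k+1} & \text{otherwise.}
  \end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} for odd quadrics]
  Call a class $\sum c_{k,d}\, q^d \cO^k$ \emph{$p$-alternating} if
  $(-1)^{k + (2n-1)d - p}\, c_{k,d} \geq 0$ for all $k$ and $d$. We must show
  that $\cO^u \cO^v$ is $(u+v)$-alternating for $0 \leq u \leq v \leq 2n-1$. By
  \eqref{eqn:chevalley}, multiplication by $h$ takes $p$-alternating classes to
  $(p+1)$-alternating classes. This settles the case $u < n$, where $\cO^u =
  h^u$.

  Equation \eqref{eqn:chevalley} also gives $\cO^k = h^{k-n}x$ for $n \leq k
  \leq 2n-2$, as well as
  \[
    h^n = (2-h)\,x \,, \qquad
    h^n x = h\,(P + q - qh) = (2-h)\,qh \,, \qquad
    h\,(P-q) = 0 \,.
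  \]
  The element $2-h$ is not a zero divisor, because $h$ is nilpotent modulo $q$
  and $K(X)$ is torsion free. Multiplying the first identity by $x$ and by
  $P-q$, and cancelling $2-h$, we find $x^2 = qh$ and $x(P-q) = 0$. Furthermore,
  $P + q = h\,(\cO^{2n-2} + q)$, so $(P+q)(P-q) = 0$. For $n \leq u \leq v$ we
  conclude that
  \[
    \cO^u \cO^v \,=\, \begin{cases}
      q\, h^{u+v-2n+1} & \text{if $v < 2n-1$,} \\
      q\, \cO^u & \text{if $u < v = 2n-1$,} \\
      q^2 & \text{if $u = v = 2n-1$.}
    \end{cases}
  \]
  Each of these classes is $(u+v)$-alternating.
\end{proof}

\end{document}
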